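# The dissipative boundary conditions for quasilinear hyperbolic systems are necessary

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional quasilinear hyperbolic system with linearized boundary matrix $K$ is exponentially stable in $W^{2,p}$ if the diagonally scaled norm $\rho_p(K)$ is less than 1. This is due to Coron, Bastin and d'Andréa-Novel for $p=2$ and to Coron and Nguyen for general $p$. We prove the converse, for every matrix and every $p\in[1,\infty]$: if $\rho_p(K)\ge1$, some system with that linearization is not exponentially stable. For genuinely nonlinear scalar equations coupled at the boundary, $\rho_p(K)<1$ is necessary and sufficient for almost every $K$. In particular, Silkowski's condition for robust linear stability does not imply nonlinear stability in $H^2$, even in the sense of Lyapunov.

## 1. Introduction

### 1.1 The problem and previous results

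Consider
$$u_t+F(u)u_x=0\quad(0<x<1),\qquad u(t,0)=G(u(t,1)),\tag{1}$$
where $u\in\mathbb R^n$, $F$ and $G$ are smooth, $G(0)=0$, and $F(0)=\Lambda=\operatorname{diag}(\Lambda_j)$ has distinct positive entries. Put $K=G'(0)$, $r_j=1/\Lambda_j$ and $R=\operatorname{diag}(r_j)$.

The system is *exponentially stable* in a norm if there are $C,\nu>0$ such that all sufficiently small compatible data give global solutions with $\|u(t)\|\le Ce^{-\nu t}\|u(0)\|$. Define
$$\rho_p(K)=\inf_{D}\|DKD^{-1}\|_{\ell^p\to\ell^p},\qquad \rho_0(K)=\max_{\Theta}\rho(\Theta K).$$
Here $D$ runs over positive diagonal matrices, $\Theta$ runs over unitary diagonal matrices, and $\rho$ is the spectral radius. The following results are known.

- **Linear systems.** Exponential stability that persists under small changes of the speeds is equivalent to $\rho_0(K)<1$ (Silkowski; see [7, p. 286]).
- **$C^1$.** The condition $\rho_\infty(K)<1$ implies exponential stability of (1) (Qin, Zhao, Li; see [8, p. 173] and the account in [5]).
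- **$H^2$.** The condition $\rho_2(K)<1$ implies exponential stability (Coron, Bastin, d'Andréa-Novel [3]). Moreover $\rho_0=\rho_2$ for $n\le5$, so the condition is sharp in those dimensions. For $n\ge6$ one can have $\rho_0<\rho_2$.
- **$W^{2,p}$.** For $1\le p\le\infty$, the condition $\rho_p(K)<1$ implies exponential stability (Coron and Nguyen [5]).
- **A counterexample in $C^k$.** For every $\epsilon>0$, [5] constructs particular systems with $\rho_0(K)<1<\rho_\infty(K)<1+\epsilon$ that are not exponentially stable in $C^k$. These systems are stable in $H^2$.

Coron, Ervedoza, Ghoshal, Glass and Perrollaz [4, §1.2] ask whether these sufficient conditions can be improved, and in particular whether $\rho_0(K)<1$ suffices. The example in [5] answers the second question for supremum norms. To my knowledge, no system with $\rho_0(K)<1$ was known to be unstable in $H^2$, or in any $W^{k,p}$ with $k\geq 2$ and $p<\infty$. Nor was necessity for an arbitrary matrix known in $C^1$.

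### 1.2 Results

**Theorem 1.** Fix $\Lambda$, a real $n\times n$ matrix $K$, and $p\in[1,\infty]$. The following are equivalent:

1. $\rho_p(K)<1$.
2. Every system (1) with $F(0)=\Lambda$ and $G'(0)=K$ is exponentially stable in $W^{2,p}$.

For $p=\infty$ the same holds with $C^1$ in place of $W^{2,\infty}$.

The implication 2 ⇒ 1 is new. It follows from a quantitative theorem about scalar equations coupled only at the boundary, the class studied in [1]:
$$\partial_tu_j+\lambda_j(u_j)\partial_xu_j=0,\qquad u(t,0)=G(u(t,1)),\qquad \lambda_j(0)=\Lambda_j,\quad\lambda_j'(0)\neq0.\tag{2}$$
Write $\tau_j=1/\lambda_j$. We assume one of two hypotheses.

**(A)** $K=\theta K_0$, where $K_0$ is invertible and $\theta$ is transcendental over the field generated by the entries of $K_0$ and the numbers $\tau_j'(0)$.

**(B)** $\lambda_j(s)=\Lambda_j+s$, and $G$ is a polynomial map with $G(\mathbf 1)=\mathbf 1$ and $G'(\mathbf 1)=\theta I$. Here $\mathbf 1=(1,\dots,1)$ and $\theta$ is transcendental over $\mathbb Q(\Lambda_1,\dots,\Lambda_n)$.

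Every pair $(\Lambda,K)$ is the linearization of a system satisfying (B): take
$$G(w)=Kw+(3w_1^2-2w_1^3)\big(\mathbf 1+\theta(w-\mathbf 1)-Kw\big).\tag{3}$$

For $h\ge0$ and any matrix $B$,
$$e^{-hr_{\max}}\rho_p(B)\le\rho_p(e^{-hR}B)\le e^{-hr_{\min}}\rho_p(B).$$
So if $\rho_p(K)>0$, there is a unique number $\sigma_p$ with
$$\rho_p(e^{-\sigma_pR}K)=1,$$
and it has the sign of $\rho_p(K)-1$. If $\rho_p(K)=0$, put $\sigma_p=-\infty$.

**Theorem 2.** Let (2) satisfy (A) or (B). Let $k\ge2$, $1\le p\le\infty$ and $\sigma<\sigma_p$. For every sufficiently large $T$ and every $\varepsilon>0$ there is a $C^\infty$ solution on $[0,T]\times[0,1]$ with $u(0)\in C_c^\infty(0,1)$ and
$$\|u(0)\|_{W^{k,p}}\le\varepsilon,\qquad\|u(T)\|_{W^{k,p}}\ge e^{\sigma T}\varepsilon .$$
The same holds for $(k,p)=(1,\infty)$ if $\varepsilon$ is small enough in terms of $T$.

Thus if $\rho_p(K)>1$ and $k\ge2$, arbitrarily small data reach arbitrarily large $W^{k,p}$ norm while remaining smooth.

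**Corollary 3.**

(a) Fix the functions $\lambda_j$. For almost every $K$, every $G$ with $G'(0)=K$, and every $p\in[1,\infty]$, system (2) is exponentially stable in $W^{2,p}$ if and only if $\rho_p(K)<1$.

(b) There is a nonempty open set of $6\times6$ matrices with $\rho_0(K)<1$ such that, for almost every $K$ in it, the Burgers system
$$\partial_tu_j+(j+u_j)\partial_xu_j=0,\qquad u(t,0)=Ku(t,1)\tag{4}$$
is Lyapunov unstable in $H^k$ for every $k\ge2$.

(c) For $n=2$ and $K=\frac2\pi\begin{pmatrix}1&1\\1&-1\end{pmatrix}$, system (4) is exponentially stable in $W^{2,p}$ exactly when $\max(1/p,1-1/p)<\log_2(\pi/2)$, that is, for $1.534\ldots<p<2.869\ldots$.

An individual system, for example a linear one, can still be stable when $\rho_p(K)\ge1$. Theorem 1 says that no weaker condition on the linearization guarantees stability.

### 1.3 Method

State-dependent time shifts also appear in the analysis of hysteresis-delay equations by Gurevich and Ron [6]. They split the evolution into hit maps, each consisting of an affine map and a translation by a state-dependent hit time. The hit time is a differentiable function of the state, although the hit map is not. The obstruction to linearization is the translation remainder $g(\cdot-\kappa)-g$, where $g$ is the perturbation and $\kappa$ is the change of hit time. In their problem, fractional Sobolev regularity and the smoothing gained by iteration make this remainder superlinear. The spectrum therefore decides stability.

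A similar remainder arises from the times at which characteristics hit the boundary. Here there is no smoothing, so the remainder is as large as $g$ whenever $g$ oscillates on the scale $\kappa$. Since the hit times are smooth functions of the state, we can prescribe these translations on many scales at once. The proof has three parts.

1. Nested translations can nearly carry any vector of a suitable subspace of $\ell^p$ to any other vector of the same norm in it (Section 2).
2. This gives finite graphs of characteristics whose gain is governed by $\rho_p$ (Section 3).
3. An arbitrarily small smooth background realizes each such graph, and a high-frequency perturbation is then amplified by its gain (Sections 4 and 5).

The delay formulation of (2), and the use of a small background and transcendental coefficients to separate characteristics, come from [5]. There the characteristics form a tree, which suits the supremum norm. For finite $p$ we make them recombine in a prescribed pattern.

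Theorem 1 is analogous to results of Megretski–Treil, Shamma and Poolla–Tikku [11, 12, 13], by which diagonal scaling is exact for general time-varying operator perturbations. Here the only available perturbations are the time shifts that the solution itself produces.

## 2. Two finite-dimensional lemmas

Let $\Omega=\mathbb Z_{q_1}\times\dots\times\mathbb Z_{q_N}$. Call a permutation $\pi$ of $\Omega$ *triangular* if
$$(\pi\omega)_i=\omega_i+h_i(\omega_1,\dots,\omega_{i-1})$$
for some functions $h_i$. Triangular permutations form a group. It acts isometrically on $\ell^p(\Omega)$ by $\pi f=f\circ\pi^{-1}$. All $\ell^p$ spaces are real.

**Lemma 4.** Let $1\le p<\infty$, $d\ge1$ and $\eta>0$. There are a product $\Omega$ as above and a linear isometric embedding $J:\ell^p_d\to\ell^p(\Omega)$ with the following property. Whenever $\|b\|_p\le\|a\|_p$, some convex combination $U$ of triangular permutations satisfies
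$$\|UJa-Jb\|_p\le\eta\|a\|_p.$$
If $\|a\|_p=\|b\|_p$, then $U$ can be a single triangular permutation.

For $p=2$ and arbitrary permutations, a statement of this kind is due to Matoušek and Rödl [10]. Bukh and Karasev [2, Remarks 2.4 and 2.5] show that abelian groups do not suffice and ask about groups of prime-power order. Taking $L$ below to be a power of 2 gives a 2-group. Step 2 of the proof is a discrete version of the innovations transformation of filtering theory.

*Proof.* Let $L$ be a large integer, $q=L^2$ and $N=L^3$. Implied constants depend only on $d$. Identify $\mathbb Z_q$ with the group $C_q$ of $q$-th roots of unity. For complex $|z|\le1$, define a probability vector on $C_q$ by
$$\nu_z(\zeta)=\frac1q\Big(1+\frac12\operatorname{Re}(\bar z\zeta)\Big).$$
It is affine in $z$, has mean $z/4$, and is bounded below by $1/(2q)$. Put $z_l=e^{\mathrm il/L}$ and $\mu_l=\nu_{z_l}^{\otimes N}$ for $l=1,\dots,d$.

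*Step 1: the $\mu_l$ are almost disjointly supported.* For large $L$ the points $z_l$ are at least $1/(2L)$ apart. Hence the sets
$$\Omega_l=\Big\{\zeta\in C_q^N:\Big|\frac1N\sum_i\zeta_i-\frac{z_l}4\Big|<\frac1{16L}\Big\}$$
are disjoint. By Chebyshev's inequality, $\mu_l(\Omega_l^c)\le256L^2/N=256/L$. Let $\tilde\mu_l$ be $\mu_l$ conditioned on $\Omega_l$. Then $\|\tilde\mu_l-\mu_l\|_1=O(1/L)$.

*Step 2: every mixture is almost a triangular rearrangement of $\nu_1^{\otimes N}$.* Let $\mu=\sum_l\alpha_l\mu_l$ be a convex combination. Under $\mu$, the conditional law of $\zeta_i$ given $\zeta_1,\dots,\zeta_{i-1}$ is a convex combination of the $\nu_{z_l}$. It therefore equals $\nu_{m_i}$, where $m_i=m_i(\zeta_1,\dots,\zeta_{i-1})$ lies in the convex hull of the $z_l$.

Since $\cos(d/L)\le|m_i|\le1$, we can choose $\hat m_i=\hat m_i(\zeta_1,\dots,\zeta_{i-1})\in C_q$ with $|m_i-\hat m_i|=O(L^{-2})$. The map $(\pi\zeta)_i=\zeta_i/\hat m_i$ is triangular, and
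$$\hat\mu(\zeta):=\prod_i\nu_{\hat m_i}(\zeta_i)=\nu_1^{\otimes N}(\pi\zeta).$$
Relative entropy satisfies
$$\mathrm{KL}(\nu_z\,\|\,\nu_{z'})\le\sum_\zeta\frac{(\nu_z(\zeta)-\nu_{z'}(\zeta))^2}{\nu_{z'}(\zeta)}\le\frac12|z-z'|^2.$$
The chain rule for relative entropy gives $\mathrm{KL}(\mu\|\hat\mu)=O(NL^{-4})=O(1/L)$. By Pinsker's inequality and Step 1,
$$\Big\|\sum_l\alpha_l\tilde\mu_l-\hat\mu\Big\|_1=O(L^{-1/2}),\tag{5}$$
uniformly in the weights.

*Step 3: the embedding.* On $\Omega=C_q^N\times\{\pm1\}$ put
$$Ja(\zeta,s)=2^{-1/p}s\sum_la_l\,\tilde\mu_l(\zeta)^{1/p},\qquad g(\zeta,s)=2^{-1/p}s\,\nu_1^{\otimes N}(\zeta)^{1/p}.$$
The map $J$ is an isometry because the $\tilde\mu_l$ have disjoint supports.

For a unit vector $a$, apply Step 2 with $\alpha_l=|a_l|^p$. Extend $\pi$ to the triangular permutation
$$\pi_a(\zeta,s)=\big(\pi\zeta,\ s\operatorname{sgn}Ja(\zeta,1)\big),\qquad\operatorname{sgn}0:=1.$$
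The functions $Ja$ and $g\circ\pi_a$ never have opposite signs. The inequality $|x^{1/p}-y^{1/p}|^p\le|x-y|$ for $x,y\ge0$, together with (5), gives $\|Ja-g\circ\pi_a\|_p^p=O(L^{-1/2})$. So for large $L$, $\|\pi_aJa-g\|_p\le\eta/2$ for all unit vectors $a$.

For unit vectors $a,b$, take $U=\pi_b^{-1}\pi_a$. Homogeneity gives the case of equal norms. If $\|b\|_p<\|a\|_p$, write $b$ as a convex combination of two vectors of norm $\|a\|_p$. ∎

The next lemma is the separation argument familiar from robust control [11].

**Lemma 5.** Let $1\le p<\infty$. A real $n\times n$ matrix $B$ satisfies $\rho_p(B)\ge1$ if and only if there are $d$ and $z_1,\dots,z_n\in\ell^p_d$, not all zero, such that
$$\Big\|\sum_jB_{ij}z_j\Big\|_p\ge\|z_i\|_p\qquad(i=1,\dots,n).$$

*Proof.* Suppose such vectors exist, and put $x^l=(z_j(l))_j\in\mathbb R^n$. For every positive diagonal $D$,
$$\sum_l\|DBx^l\|_p^p\ge\sum_l\|Dx^l\|_p^p>0.$$
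Hence $\|DBD^{-1}\|_{p\to p}\ge1$.

Conversely, let $\rho_p(B)\ge1$. Let $\mathcal C\subset\mathbb R^n$ be the convex hull of the vectors $(|(Bx)_i|^p-|x_i|^p)_i$ with $\|x\|_p=1$. This set is compact.

Suppose $\mathcal C$ misses $[0,\infty)^n$. Strict separation gives $\delta\in[0,\infty)^n$ whose scalar product with every point of $\mathcal C$ is negative. By compactness we may make all $\delta_i$ positive. Then $D=\operatorname{diag}(\delta_i^{1/p})$ satisfies $\|DBD^{-1}\|_{p\to p}<1$, a contradiction.

So some convex combination satisfies $\sum_l\alpha_l(|(Bx^l)_i|^p-|x^l_i|^p)\ge0$ for all $i$. Take $z_j=(\alpha_l^{1/p}x_j^l)_l$. ∎

## 3. Networks of characteristics

### 3.1 Definitions

Fix $T>r_{\max}$. Choose $t_*\in(T,T+r_{\min})$ that is not of the form $m\cdot r$ with $m\in\mathbb N_0^n$.

The *base network* $\Gamma_0$ is the following finite directed graph.

- Its *inner vertices* are the positive numbers $t=t_*-m\cdot r$ with $m\in\mathbb N_0^n$. The *time* of such a vertex is $t$.
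- Each inner vertex $t$ has one incoming edge of each *type* $j\in\{1,\dots,n\}$. If $t-r_j>0$, this edge starts at the inner vertex $t-r_j$.
- Otherwise the edge starts at a new vertex, used by this edge only. That vertex is a *source* of type $j$, and its time is $t-r_j\in(-r_j,0)$.
- The edges ending at $t_*$ are the *outputs*.

We write $e^-$, $e^+$ and $j(e)$ for the origin, end and type of an edge, and $t(y)$ for the time of a vertex.

Given a graph $\Gamma$ with edge set $E$ and a function $h:E\to\mathbb Z_q$, the *cyclic cover* $\Gamma^h$ has vertices $(y,a)$ and edges $(e,a)$, where $a\in\mathbb Z_q$. The edge $(e,a)$ runs from $(e^-,a)$ to $(e^+,a+h(e))$.

A *network* is a graph obtained from $\Gamma_0$ by finitely many cyclic covers. Times, types, the set $S$ of sources and the set $O$ of outputs are inherited from $\Gamma_0$. In every network, each inner vertex has exactly one incoming edge of each type, and its outgoing edges have distinct types. Each source has exactly one outgoing edge, which we call a source edge.

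For $c\in\mathbb R^S$ define edge values $b_e(c)$ recursively. If $e$ leaves a source $s$, put $b_e=c_s$. If $e$ has type $i$ and leaves an inner vertex with incoming edges $e_1,\dots,e_n$ of types $1,\dots,n$, put
$$b_e=G_i(b_{e_1},\dots,b_{e_n}).\tag{6}$$
For $c$ near $0$, define the travel times and the transfer matrix by
$$\ell_e(c)=\tau_{j(e)}(b_e(c)),\qquad M(c)=D_c\,(b_e(c))_{e\in O}:\mathbb R^S\to\mathbb R^O.$$
The matrix $M=M(0)$ is computed by (6) with $K$ in place of $G$.

### 3.2 A network with large gain

**Proposition 6.** Let $1\le p\le\infty$ and $\sigma<\sigma_p$. For every sufficiently large $T$ there is a network with $\|M\|_{p\to p}\ge e^{\sigma T}$.

*Proof.* First let $p<\infty$, and put $\gamma=\sigma_p$. Lemma 5, applied to $e^{-\gamma R}K$, gives $z_1,\dots,z_n\in\ell_d^p$, not all zero, such that
$$\hat z_i:=e^{-\gamma r_i}\sum_jK_{ij}z_j\quad\text{satisfies}\quad\|\hat z_i\|_p\ge\|z_i\|_p.$$
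Normalize so that $\sum_i\|\hat z_i\|_p^p=1$. Given $\eta>0$, Lemma 4 provides $\Omega$, $J$ and convex combinations $U_j$ of triangular permutations with
$$\|U_jJ\hat z_j-Jz_j\|_p\le\eta.$$

Assign a triangular permutation $\pi_e$ to each edge of $\Gamma_0$. Form the graph whose edge $(e,\omega)$ runs from $(e^-,\omega)$ to $(e^+,\pi_e\omega)$. This is a network: by triangularity, adjoining the coordinates of $\omega$ one at a time is a sequence of cyclic covers. Its matrix $M$ is computed on $\Gamma_0$ by the $\ell^p(\Omega)$-valued recursion
$$f_e=\sum_jK_{ij}\,\pi_{e_j}f_{e_j},\qquad i=j(e).\tag{7}$$

Choose the $\pi_e$ independently at random with $\mathbb E\pi_e=U_{j(e)}$. The operator $M$ is a sum over directed paths of $\Gamma_0$, and no path repeats an edge. Hence $\mathbb EM$ is computed by (7) with $U_j$ in place of $\pi_{e_j}$. Some realization satisfies $\|M\|_{p\to p}\ge\|\mathbb EM\|_{p\to p}$.

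Now put $f_e^*=e^{\gamma t(e^+)}J\hat z_{j(e)}$. If $e$ has type $i$ and leaves the inner vertex $t$, then
$$f_e^*-\sum_jK_{ij}U_jf^*_{e_j}=e^{\gamma t}\sum_jK_{ij}\,(Jz_j-U_jJ\hat z_j).$$
The $U_j$ are contractions and $\Gamma_0$ is finite. So $\mathbb EM$ maps the source values of $f^*$ to within $C_T\eta$ of its output values, with $C_T$ independent of $\eta$ and $\Omega$.

The output values have norm $e^{\gamma t_*}$. The graph $\Gamma_0$ has at most $n(1+t_*/r_{\min})^n$ sources, and each source value has norm at most $e^{|\gamma|r_{\max}}$. Taking $\eta$ small, we obtain a network with
$$\|M\|_{p\to p}\ge C^{-1}(1+T)^{-n}e^{\gamma T},$$
where $C$ is independent of $T$. Since $\gamma>\sigma$, this proves the case $p<\infty$.

For $p=\infty$, fix $\sigma'\in(\sigma,\sigma_\infty)$. Since $\rho_s\ge n^{-1/s}\rho_\infty$, we have $\sigma'<\sigma_s$ for all large finite $s$. Counting the paths that leave one source shows that $\|M\|_{1\to1}\le e^{CT}$ for all networks, with $C$ independent of $T$ and of the network. Apply the finite case with exponent $s$ and rate $\sigma'$, and use
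$$\|M\|_{s\to s}\le\|M\|_{1\to1}^{1/s}\|M\|_{\infty\to\infty}^{1-1/s}.$$
This gives $\|M\|_{\infty\to\infty}\ge\exp\big(\frac{s\sigma'-C}{s-1}T\big)$ for large $T$. For a fixed large $s$, the right side is at least $e^{\sigma T}$. ∎

### 3.3 The travel times satisfy no integer relation

Hypotheses (A) and (B) are used only through the next lemma.

**Lemma 7.** Assume (A) or (B). For every network and every nonzero $m\in\mathbb Z^E$, the set $\{c:m\cdot\ell(c)=0\}$ is nowhere dense in some neighbourhood of $0$.

*Proof.* Assume (A). It suffices to show that $m\cdot\ell$ has nonzero differential at $0$.

Define $P$ on $\mathbb R^E$ by $(P\beta)_e=0$ on source edges and, in the notation of (6), by $(P\beta)_e=\sum_j(K_0)_{ij}\beta_{e_j}$ on the other edges. The graph is acyclic, so $P$ is nilpotent. Let $\iota c$ be the vector equal to $c$ on the source edges and zero elsewhere. Put $\psi_e=m_e\tau'_{j(e)}(0)$, so that $\psi\ne0$. The differential is
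$$c\mapsto\sum_{l\ge0}\theta^l\,\big\langle(P^{\mathsf T})^l\psi,\ \iota c\big\rangle .$$

Suppose it vanishes. By the transcendence of $\theta$, every $(P^{\mathsf T})^l\psi$ vanishes on the source edges. But $P^{\mathsf T}$ is injective on vectors that vanish on the source edges. Indeed, at each inner vertex it applies the invertible matrix $K_0^{\mathsf T}$ to the outgoing values, completed by zeros, and places the result on the incoming edges. Hence $(P^{\mathsf T})^l\psi\ne0$ for all $l$, which contradicts nilpotency.

Assume (B). Then $m\cdot\ell$ is a rational function of $c$. It is regular at $c=0$ and at $c=(1,\dots,1)$, where all $b_e=1$. Repeat the argument at the latter point, with $K_0=I$ and $\psi_e=-m_e(\Lambda_{j(e)}+1)^{-2}$. It shows that this rational function is not constant, so its zero set is nowhere dense. ∎

## 4. Placing a network on the time axis

For vertices $y$ of $\Gamma_0$, put $I_y=[t(y)-2\beta,\,t(y)+2\beta]$. Choose $\beta>0$ so small that:

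- the intervals of the sources of type $j$ are pairwise disjoint and lie in $(-r_j,0)$;
- $I_y\subset(0,T)$ for every inner vertex $y\neq t_*$;
- $I_{t_*-r_j}\subset(T-r_j,T)$ for every $j$.

A *placement* of a network at $c\in\mathbb R^S$ assigns to each vertex $y$ a finite union $A_y$ of compact intervals, of positive total length $|A_y|$, such that:

**(P1)** The sets of the vertices lying over one vertex $\bar y$ of $\Gamma_0$ are pairwise disjoint and contained in $I_{\bar y}$.

**(P2)** $A_{e^+}-\ell_e(c)\subset\operatorname{int}A_{e^-}$ for every edge $e$.

A *history* is a vector $\phi=(\phi_j)$ with $\phi_j\in C_c^\infty(-r_j,0)$, extended by zero. By (P1), for each source $s$ of type $j$ we can choose a *cutoff* $\chi_s\in C_c^\infty(-r_j,0)$ with $0\le\chi_s\le1$ and $\chi_s=1$ near $A_s$. We always take the cutoffs of sources of the same type to have disjoint supports.

**Proposition 8.** Assume (A) or (B), and fix $k\ge1$. For every network and every $\delta>0$ there are $c\in\mathbb R^S$, a placement at $c$, and a history $\phi$ such that
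$$\|\phi\|_{C^k}<\delta,\qquad\max_y|A_y|<(1+\delta)\min_y|A_y|,$$
and $\phi_j=c_s$ near $A_s$ for every source $s$ of type $j$.

*Proof.* We use induction on the number of covers. For $\Gamma_0$, take $c=0$, $\phi=0$ and $A_y=[t(y)-\beta_y,t(y)+\beta_y]$, where the $\beta_y$ are close to $\beta$ and decrease strictly along edges.

Suppose the statement holds for $\Gamma$. Let $h:E\to\mathbb Z_q$ and $\delta>0$ be given. Write $\|x\|_{\mathbb T}=\operatorname{dist}(x,\mathbb Z)$.

*Step 1: fix the tolerances.* Choose $\delta'>0$ with $(1+\delta')^2<1+\delta$. For the vertices of $\Gamma$, choose numbers $\vartheta_y\in\big(\frac1{2(1+\delta')},\frac12\big)$ that decrease strictly along edges. Let $\kappa=\min_e(\vartheta_{e^-}-\vartheta_{e^+})>0$ and
$$W=\big\{x\in(\mathbb R/\mathbb Z)^E:\ \|x_e-h(e)/q\|_{\mathbb T}<\kappa/q\ \text{ for all }e\big\}.$$
There is a real trigonometric polynomial $Q$ with positive mean and $Q\le0$ outside $W$. To obtain it, take a continuous function of mean 1 supported in $W$, approximate it uniformly to within $1/3$, and subtract $1/3$.

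Call $c$ *good* if $m\cdot\ell(c)\ne0$ for each of the finitely many nonzero frequencies $m$ of $Q$. By Lemma 7 there is $\delta''\in(0,\delta')$ such that good vectors are dense in $\{\|c\|_\infty<\delta''\}$.

*Step 2: adjust the travel times.* Apply the induction hypothesis to $\Gamma$ with $\delta''$. The resulting $c$ satisfies $\|c\|_\infty<\delta''$. Fix cutoffs for this placement. Replace $c$ by a nearby good vector $c'$, and replace $\phi_j$ by
$$\phi_j+\sum_{s\text{ of type }j}(c'_s-c_s)\chi_s.$$
Condition (P2) and the bound $\|\phi\|_{C^k}<\delta''$ are open conditions, so they persist if $c'$ is close enough to $c$. We may therefore assume that $c$ is good.

*Step 3: choose the new scale.* Since $c$ is good, $\Xi^{-1}\int_0^\Xi Q(\xi\ell(c))\,d\xi$ tends to the mean of $Q$ as $\Xi\to\infty$. This mean is positive, so $\xi\ell(c)\in W$ for arbitrarily large $\xi$. For such $\xi$, define
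$$A_{(y,a)}=\{t\in A_y:\ \|\xi t-a/q\|_{\mathbb T}\le\vartheta_y/q\},\qquad c_{(s,a)}=c_s,$$
and keep the history $\phi$ unchanged. The edge $(e,a)$ then has the same value and travel time as $e$.

Condition (P1) holds because $\vartheta_y<1/2$. For (P2), let $t\in A_{(e^+,a+h(e))}$ and $t'=t-\ell_e(c)$. Then $t'\in\operatorname{int}A_{e^-}$, and
$$\|\xi t'-a/q\|_{\mathbb T}<(\vartheta_{e^+}+\kappa)/q\le\vartheta_{e^-}/q.$$
So $t'\in\operatorname{int}A_{(e^-,a)}$.

Finally, $|A_{(y,a)}|\to2\vartheta_y|A_y|/q$ as $\xi\to\infty$. The ratio of any two of these limits is at most $(1+\delta')^2<1+\delta$. A large $\xi$ completes the induction. ∎

## 5. Proof of Theorem 2

### 5.1 From histories to solutions

The characteristic of type $j$ that leaves $x=0$ at time $t$ with value $v_j(t)$ hits $x=1$ at time
$$\Phi_j(t)=t+\tau_j(v_j(t)).$$
Given a history $\phi$, we therefore solve
$$v=\phi\ \text{ on }(-\infty,0],\qquad v=G(w)\ \text{ on }[0,T],\qquad w_j=v_j\circ\Phi_j^{-1}.\tag{8}$$

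While $\|v\|_{C^1}$ is below a fixed constant, we have $\tau_j(v_j)\ge r_{\min}/2$ and
$$\tfrac12\le\partial_t\big(t+x\tau_j(v_j(t))\big)\le2\qquad(0\le x\le1).\tag{9}$$
Then $v$ on $(-\infty,a]$ determines $w$ on $(-\infty,a+r_{\min}/2]$, with $\|w\|_{C^1}\le2\|v\|_{C^1}$. So if $\|\phi\|_{C^1}\le\delta_0(T)$, finitely many steps give a solution of (8) with $\|v\|_{C^1}\le C_T\|\phi\|_{C^1}$. It is smooth, also across $t=0$, because $\phi$ and $w$ vanish near $0$.

By (9), the formula
$$u_j\big(t+x\tau_j(v_j(t)),\,x\big)=v_j(t)$$
defines a smooth solution of (2) on $[0,T]\times[0,1]$. Its initial value is compactly supported in $(0,1)$.

To compare norms, fix $j$ and $t_1\in\{0,T\}$, and put $X(t)=(t_1-t)\lambda_j(v_j(t))$. Whenever $0\le X(t)\le1$, we have $u_j(t_1,X(t))=v_j(t)$. Differentiation gives
$$\partial_xu_j=\frac{v_j'}{X'},\qquad\partial_x^iu_j=-\frac{\lambda_j(v_j)}{(X')^{i+1}}\,v_j^{(i)}+\mathcal R_i\quad(i\ge2).$$
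Here $\mathcal R_i$ is a smooth function of $t_1-t,v_j,\dots,v_j^{(i-1)}$ that vanishes when $v_j'=\dots=v_j^{(i-1)}=0$.

These relations are triangular, and $0\le t_1-t\le\tau_j(v_j(t))$. Hence there are constants $\delta_1,C_0>0$, **independent of $T$**, with the following property. At every such point where $|v_j^{(i)}|\le\delta_1$ for $0\le i\le\max(1,k-1)$, we have $C_0^{-1}\le|X'|\le C_0$ and
$$C_0^{-1}\sum_{i\le k}|v_j^{(i)}(t)|\le\sum_{i\le k}|\partial_x^iu_j(t_1,X(t))|\le C_0\sum_{i\le k}|v_j^{(i)}(t)|.\tag{10}$$
In particular, a history with these small lower derivatives satisfies
$$\|u(0)\|_{W^{k,p}}\le C_1\|\phi\|_{W^{k,p}},\tag{11}$$
with $C_1$ independent of $T$. We use the norm $\sum_{i\le k}\|\partial^iu\|_{L^p}$, with the $\ell^p$ norm on $\mathbb R^n$.

### 5.2 The initial data

Fix $\sigma'\in(\sigma,\sigma_p)$ and let $T$ be large. By Proposition 6, there are a network $\Gamma$ and $f\in\mathbb R^S$ with $\|f\|_p=1$ and $\|M(0)f\|_p\ge e^{\sigma'T}$. Put $\varepsilon_1=\varepsilon/(5C_1)$.

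Apply Proposition 8 with $\delta\le1$ so small that:

- $\|\phi\|_{W^{k,p}}\le\varepsilon_1$ and $\|\phi\|_{C^k}<\frac12\min(\delta_0,\delta_1)$;
- $|b_e(c)|<\delta_1/2$ for every edge;
- $0<(T-t)\lambda_j(b_e(c))<1$ for every output $e$ of type $j$ and every $t\in I_{t_*-r_j}$;
- $\|M(c)f\|_p\ge\frac12e^{\sigma'T}$.

From now on write $b_e=b_e(c)$, $\ell_e=\ell_e(c)$ and $f_e=Db_e(c)f$. Let $\mu=\min_y|A_y|$, and choose cutoffs with $|\operatorname{supp}\chi_s|\le3\mu$.

By Dirichlet's simultaneous approximation theorem, there is a sequence $\xi\to\infty$ along which $\operatorname{dist}(\xi\ell_e,2\pi\mathbb Z)\to0$ for every $e$. All limits below are taken along this sequence. Define the history
$$\phi_j^\xi(t)=\phi_j(t)+\alpha\cos(\xi t)\sum_{s\text{ of type }j}f_s\chi_s(t),\qquad\alpha=\varepsilon_1\mu^{-1/p}\xi^{-k}.$$
Then $\phi^\xi\to\phi$ in $C^{k-1}$, and $\limsup\|\phi^\xi\|_{W^{k,p}}\le4\varepsilon_1$.

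If $k\ge2$, the smallness conditions of Section 5.1 hold for large $\xi$. If $(k,p)=(1,\infty)$, they hold for large $\xi$ provided $\varepsilon$ is small in terms of $T$. Let $v$ and $u$ be the solutions generated by $\phi^\xi$. By (11), for large $\xi$,
$$\|u(0)\|_{W^{k,p}}\le\varepsilon.$$

### 5.3 Propagation along the network

Put
$$|g|_A=\max_{0\le i\le k}\xi^{-i}\sup_A|g^{(i)}|,\qquad\eta=\alpha\xi+\max_e\operatorname{dist}(\xi\ell_e,2\pi\mathbb Z).$$
Thus $|\cdot|_A$ is the $C^k$ norm on $A$ in the variable $\xi t$. We have $\eta\to0$ if $k\ge2$, and $\eta\to\varepsilon_1$ if $k=1$. We may therefore assume $\eta\le1\le\xi$.

**Claim.** For large $\xi$ and every edge $e$,
$$\big|v_{j(e)}-b_e-\alpha f_e\cos(\xi\,\cdot)\big|_{A_{e^-}}\le C_\Gamma\,\alpha\eta.\tag{12}$$
The constant $C_\Gamma$ depends on $\Gamma$, $k$ and the equation. It does not depend on $\varepsilon$, $\xi$ or the placement.

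*Proof.* We use induction on $t(e^-)$. Implied constants have the same dependence as $C_\Gamma$. On source edges the left side is zero.

Let $y$ be an inner vertex with an outgoing edge, so that $A_y\subset(0,T)$. Suppose (12) holds for its incoming edges $e_1,\dots,e_n$. Then
$$|\Phi_j-\mathrm{id}-\ell_{e_j}|_{A_{e_j^-}}=|\tau_j(v_j)-\tau_j(b_{e_j})|_{A_{e_j^-}}=O(\alpha).\tag{13}$$
For $t\in A_y$, (P2) and (13) give $\Phi_j(t-\ell_{e_j})=t+O(\alpha)$. By (9), it follows that $\Phi_j^{-1}(t)=t-\ell_{e_j}+O(\alpha)$. The compact set $A_y-\ell_{e_j}$ lies in the interior of $A_{e_j^-}$, and $\alpha\to0$. So for large $\xi$,
$$\Phi_j^{-1}(A_y)\subset A_{e_j^-}.$$

Pass to the variable $\xi t$ in both domain and range. By (13), $\Phi_j$ on $A_{e_j^-}$ becomes the translation by $\xi\ell_{e_j}$ plus a term of $C^k$ norm $O(\alpha\xi)$. Its derivative is at least $1/2$. Hence $\Phi_j^{-1}$ on $A_y$ becomes the opposite translation plus a term of $C^k$ norm $O(\alpha\xi)$.

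Modulo $2\pi$, this translation has size at most $\eta$. The chain rule and the induction hypothesis therefore give
$$\big|w_j-b_{e_j}-\alpha f_{e_j}\cos(\xi\,\cdot)\big|_{A_y}=O(\alpha\eta).$$

Now expand $v=G(w)$ about $(b_{e_1},\dots,b_{e_n})$. The constant term gives the values $b_e$ of the outgoing edges, by (6). The linear term gives their coefficients $f_e$, by the derivative of (6). The quadratic remainder is $O(\alpha^2)=O(\alpha\eta)$ in $|\cdot|_{A_y}$. This proves (12) for the edges leaving $y$. ∎

### 5.4 The norm at time $T$

The outputs of type $j$ start at distinct vertices over $t_*-r_j$. By (P1), their sets $A_{e^-}$ are disjoint subsets of $I_{t_*-r_j}$. By (12) and the choice of $\delta$, the characteristics leaving these sets meet the line $t=T$ inside $(0,1)$, and (10) applies there. By (9), characteristics of the same type do not cross. Hence
$$\|u(T)\|_{W^{k,p}}\ge C_2^{-1}\Big\|\big(\|v_{j(e)}^{(k)}\|_{L^p(A_{e^-})}\big)_{e\in O}\Big\|_{\ell^p},\tag{14}$$
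with $C_2$ independent of $T$ and $\varepsilon$.

Suppose $k\ge2$. By (12), uniformly on $A_{e^-}$,
$$v_{j(e)}^{(k)}(t)=\varepsilon_1\mu^{-1/p}\big(f_e\cos(\xi t+k\pi/2)+o(1)\big).$$
We have $|A_{e^-}|\ge\mu$, and the $L^p$ mean of the cosine is at least $2/\pi$. Therefore
$$\liminf\|u(T)\|_{W^{k,p}}\ge\frac{2\varepsilon_1}{\pi C_2}\|M(c)f\|_p\ge\frac{\varepsilon_1}{\pi C_2}e^{\sigma'T}.$$

Suppose $(k,p)=(1,\infty)$. Then (12) and (14) give
$$\liminf\|u(T)\|_{W^{1,\infty}}\ge\frac{\varepsilon_1}{C_2}\Big(\frac12e^{\sigma'T}-C_\Gamma\varepsilon_1\Big).$$
The network was fixed before $\varepsilon$. So for small $\varepsilon$ the right side is again at least $\varepsilon_1e^{\sigma'T}/(\pi C_2)$.

In both cases, for large $\xi$,
$$\|u(T)\|_{W^{k,p}}\ge\frac{e^{\sigma'T}}{20\,C_1C_2}\,\varepsilon.$$
The constants $C_1,C_2$ do not depend on $T$ or $\varepsilon$, and $\sigma'>\sigma$. So the right side is at least $e^{\sigma T}\varepsilon$ for all large $T$. Theorem 2 is proved. ∎

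## 6. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** The implication 1 ⇒ 2 is the sufficiency result of [3, 5, 8] stated in Section 1.1.

For the converse, let $\rho_p(K)\ge1$, so that $\sigma_p\ge0$. We show that no system (2) satisfying (A) or (B) is then exponentially stable. Suppose one is, with constants $C,\nu$. Apply Theorem 2 with $\sigma=-\nu/2$, large $T$ and small $\varepsilon$, taking $k=2$ for $W^{2,p}$ and $k=1$ for $C^1$.

The data are compactly supported, so they satisfy all compatibility conditions. Classical solutions are unique [9, Chapter 4], so the stability estimate applies to the solution we constructed. It gives $e^{-\nu T/2}\le Ce^{-\nu T}$ for all large $T$, which is false.

By (3), a system satisfying (B) exists for the given $\Lambda$ and $K$. Hence statement 2 fails. ∎

**Proof of Corollary 3.**

(a) For almost every $K$, the entries are algebraically independent over the countable field $\mathbb Q(\tau_1'(0),\dots,\tau_n'(0))$. Then (A) holds with $\theta=K_{11}$ and $K_0=K/K_{11}$. Necessity follows from the preceding proof, and sufficiency from [5].

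(b) Matrices with $\rho_0<\rho_2$ are given in [3]. We include a short example. Let $Z$ be the $6\times3$ matrix whose rows $z_j$ are
$$(1,\pm1,0),\qquad(0,1,\pm1),\qquad(\pm1,0,1).$$
Then $Z^{\mathsf T}Z=4I$, so $\Pi=\frac14ZZ^{\mathsf T}$ is an orthogonal projection. Let $\Sigma$ be the cyclic shift of the six coordinates, and put $K_1=\Sigma\Pi$. Clearly $\rho_0(K_1)\le1$.

Suppose equality holds. Then $\Theta\Sigma\Pi x=x$ for some unitary diagonal $\Theta$ and some nonzero $x\in\mathbb C^6$. Comparing norms gives $\Pi x=x$, so $x=Z\zeta$ with $\zeta\in\mathbb C^3$. The relation $\Theta\Sigma x=x$ shows that all $|x_j|$ are equal.

So the quadratic form of $\operatorname{Re}(\zeta\zeta^*)$ takes the same positive value on all six vectors $z_j$. These six values determine a real symmetric $3\times3$ matrix. Hence $\operatorname{Re}(\zeta\zeta^*)$ is a positive multiple of $I$. This is impossible, since its rank is at most 2. Thus $\rho_0(K_1)<1$.

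Choose $s>s'>1$ with $s\rho_0(K_1)<1$. Since $K_1Z=\Sigma Z$, every row of $sK_1Z$ has length $s\sqrt2$. For all $K$ near $sK_1$, continuity gives $\rho_0(K)<1$, and every row of $KZ$ has length at least $s'\sqrt2$. Lemma 5, applied to $K/s'$, gives $\rho_2(K)\ge s'>1$. Almost every such $K$ satisfies (A), and Theorem 2 applies with some $\sigma>0$.

(c) Hypothesis (A) holds because $2/\pi$ is transcendental and $\tau_j'(0)=-1/j^2$ is rational. Let $H=\begin{pmatrix}1&1\\1&-1\end{pmatrix}$. Its norms on $\ell^1,\ell^2,\ell^\infty$ are $2,\sqrt2,2$. Interpolation gives
$$\rho_p(H)\le2^{\max(1/p,\,1-1/p)}.$$
For finite $p$, apply Lemma 5 to $2^{-1/p}H$ with the rows of $I$, and to $2^{1/p-1}H$ with the rows of $H$, using $H^2=2I$. This shows that equality holds. For $p=\infty$, the absolute row sums of $DHD^{-1}$ are $1+d$ and $1+1/d$ for some $d>0$, so $\rho_\infty(H)=2$. The criterion $\frac2\pi\rho_p(H)<1$ is the stated condition. ∎
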